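\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Solitons and radiation in the energy space]{The final-state problem with solitons for the Zakharov--Kuznetsov equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the converse problem to soliton resolution for the Zakharov--Kuznetsov equation
$$
\partial_t u+\partial_1(\Delta u+u^2)=0
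$$
in three space dimensions. Given any free wave in $H^1$ and any finite or infinite family of solitons with distinct speeds and finite total mass, we construct a global solution that converges to their sum in $H^1(\R^3)$. The free wave need not be small or localized, and no spectral hypothesis is made on the solitons.

The proof develops the compactness method of Nakanishi, in the form given to it by Killip, Murphy, and Visan. Its main step is a theorem on the stability, backwards in time, of a sum of solitons and large radiation. The same argument solves the one-soliton problem for the mass-subcritical NLS in dimensions $d\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Zakharov--Kuznetsov equation for a real-valued function $u$:
\begin{equation}\label{zk}
\partial_t u+\partial_1(\Delta u+u^2)=0,\qquad (t,x)\in\R\times\R^3.
\end{equation}
It was introduced in \cite{ZK} to describe ion-acoustic waves in a magnetized plasma. It is a higher-dimensional version of the KdV equation, but it is not believed to be integrable. The flow conserves the mass and the energy,
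$$
M(u)=\int m(u)\,dx,\qquad E(u)=\int e(u)\,dx,
$$
whose densities are $m(u):=\frac12u^2$ and $e(u):=\frac12|\nabla u|^2-\frac13u^3$. The equation is globally well-posed in the energy space $H^1(\R^3)$; see \cite{HK}.

Two kinds of waves are expected to survive as $t\to\infty$. The first are the free waves $S(t)u_+$, where $S(t):=e^{-t\partial_1\Delta}$. The second are the solitons $Q_c(x-cte_1)$, where $c>0$, $Q_c(x):=cQ(\sqrt c\,x)$, and $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^2$. One computes that
\begin{equation}\label{MQ}
M(Q_c)=c^{1/2}M(Q)\qtq{and}E(Q_c)=-\tfrac13c^{3/2}M(Q).
\end{equation}
In particular, there are solitons of arbitrarily small $H^1$ norm, so a solution of finite energy has room for infinitely many of them.

The soliton resolution conjecture predicts that solutions decompose asymptotically into solitons and a free wave. As in all scattering theories, there is a converse question, the final-state problem: which such decompositions actually occur? Our main result is that all of them do, provided the speeds are distinct.

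\begin{theorem}\label{T:main}
Let $u_+\in H^1(\R^3)$ and $J^*\in\{0,1,2,\dots\}\cup\{\infty\}$. Let $c_1>c_2>\cdots$ be a sequence of $J^*$ positive numbers with $\sum_j c_j^{1/2}<\infty$. Then there are a global solution $u\in C(\R;H^1)$ to \eqref{zk} and curves $y_j\in C^1([0,\infty);\R^3)$ such that
\begin{equation}\label{E:main}
\lim_{t\to\infty}\Bigl\|u(t)-S(t)u_+-\sum_{j=1}^{J^*}Q_{c_j}\bigl(\cdot-y_j(t)\bigr)\Bigr\|_{H^1(\R^3)}=0
\end{equation}
and $\dot y_j(t)\to c_je_1$ as $t\to\infty$ for each $j$. When $J^*=\infty$, the series converges in $H^1$, uniformly for $t\geq0$.
\end{theorem}

\begin{remark}
By \eqref{MQ}, the summability hypothesis says that the solitons have finite total mass, so it cannot be weakened. The case $J^*=\infty$ shows that soliton resolution for \eqref{zk} is false in $H^1$ if only finite sums are allowed.
\end{remark}

\begin{remark}
We prescribe the asymptotic velocities of the centers $y_j$ but not the limits of $y_j(t)-c_jte_1$. This is also the form taken by the asymptotic stability theorems in the energy space \cite{CMPS,FHRY,PV}. We do not claim that $u$ is unique, and we do not treat coinciding speeds. Nor does the theorem address the soliton resolution conjecture itself.
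\end{remark}

Let us compare this with earlier work. Pure multi-solitons, for which $u_+=0$ and $J^*<\infty$, were constructed by Merle \cite{Merle} and Martel--Merle \cite{MM} for NLS, by Martel \cite{Martel} for generalized KdV equations, and by Valet \cite{Valet} for \eqref{zk}. Infinite trains are known for NLS when the relative velocities are large \cite{LLT}. The closest results to ours are those of C\^ote \cite{Cote1,Cote2}, who combined finitely many solitons with prescribed radiation for the quartic and quintic KdV equations. He requires $u_+$ to be regular and to lie in weighted spaces. Hypotheses of this kind also appear in Segata's construction of wave operators for the two-dimensional version of \eqref{zk}; see \cite{Segata}. These constructions all rely on an approximate solution whose error decays at a definite rate. In the energy space, Gustafson, Nakanishi, and Tsai \cite{GNT04} treated one small solitary wave for NLS with a potential, using dispersive estimates for the linear operator.

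A general $H^1$ free wave has no rate of decay. Moreover, since \eqref{zk} has small solitons, there is no small-data scattering theory in $H^1$ to fall back on. For the mass-subcritical NLS, Nakanishi \cite{Nak} overcame both difficulties by compactness. One solves backwards from time $T$ and takes a weak limit as $T\to\infty$. Testing against well-dispersed free waves identifies the scattering state of the limit in the weak topology, and the conservation laws then force strong convergence. This method was extended to two dimensions in \cite{HT} and to the Gross--Pitaevskii equation in \cite{GNT09}. Killip, Murphy, and Visan \cite{KMV} extended it to the cubic-quintic NLS with non-vanishing boundary conditions. For results that use randomization or weights instead, see \cite{GSWY,Murphy,NY}. All these works concern final states without solitons. To our knowledge, Theorem~\ref{T:main} is the first result for a non-integrable equation in which several solitons are combined with arbitrary finite-energy radiation.

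We take three ideas from \cite{KMV}. The first is to use test functions whose Fourier support avoids the frequencies at which dispersion degenerates. The second is continuity of the flow in the weak topology. The third, which is the most important, is an energy decoupling between the part of the solution that matches the scattering state and a residual part. In \cite{KMV}, the residual is left with zero energy and therefore vanishes. Here it is left with exactly the mass and energy of the solitons, and we must show that it consists of those solitons. This raises three new problems.

First, the two conservation laws do not prevent solitons from exchanging mass with one another. We use the almost monotonicity of localized mass and energy, which comes from \cite{MMT,Martel} and was adapted to the Zakharov--Kuznetsov equation in \cite{CMPS,FHRY,Valet}. Backwards in time, mass and energy can only leave the half-space behind a plane that travels between two solitons. We decouple the energy in each such half-space. The slowest soliton is then identified by its variational characterization, and the others follow one at a time. The outcome is Proposition~\ref{P:stab}.

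Secondly, the radiation displaces the solitons by amounts that we cannot bound, so they could escape to infinity when we pass to the weak limit. We prevent this by choosing their final positions with Brouwer's theorem, in the spirit of the topological shooting argument of \cite{CMM}.

Thirdly, the constants in Proposition~\ref{P:stab} deteriorate as the number of solitons grows. When $J^*=\infty$, we place each new soliton so far away in a transverse direction that it is weakly negligible until a very late time. Weak continuity of the flow lets us ignore it until then, and a last use of the conservation laws restores strong convergence.

With only one soliton, no monotonicity is needed. The argument then applies to other equations, and we obtain the following extension of Nakanishi's theorem.

\begin{theorem}\label{T:nls}
Let $d\geq3$, $\frac2d<p<\frac4d$, $\omega>0$, and $v\in\R^d$. Let $W$ be the positive radial $H^1$ solution of $-\Delta W+\omega W=W^{p+1}$. For each $u_+\in H^1(\R^d;\C)$ there are a global $H^1$ solution to
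\begin{equation}\label{nls}
(i\partial_t+\Delta)u+|u|^pu=0,
\end{equation}
a real function $\theta$, and a $C^1$ curve $y$ with $\dot y(t)\to v$ such that
$$
\lim_{t\to\infty}\bigl\|u(t)-e^{it\Delta}u_+-e^{i\theta(t)+iv\cdot x/2}W(x-y(t))\bigr\|_{H^1_x}=0.
$$
\end{theorem}

Section~\ref{S:notation} fixes notation and gathers preliminary facts. Section~\ref{S:weak} establishes weak continuity of the flow and constructs the approximating solutions. Section~\ref{S:stab} is devoted to backward stability. Theorems~\ref{T:main} and~\ref{T:nls} are proved in Sections~\ref{S:proof} and~\ref{S:nls}.

\section{Notation and useful lemmas}\label{S:notation}

\subsection{Some notation}
Until Section~\ref{S:nls}, functions are real-valued and defined on $\R^3$. We set $x=(x_1,x')$ and $\tau_yf:=f(\cdot-y)$. The symbol $\langle\cdot,\cdot\rangle$ denotes the $L^2$ pairing, $\wto$ denotes weak convergence in $H^1$, and $\lesssim$ denotes inequality up to a constant. We also use the norm
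$$
\|f\|_\loc:=\|(1+|x|^2)^{-1}f\|_{L^2}\lesssim\min\{\|f\|_{L^2},\|f\|_{L^3}\}.
$$
By the Rellich--Kondrashov theorem, $f_n\wto f$ implies $\|f_n-f\|_\loc\to0$.

The function $u_+$ and the speeds $c_j$ are fixed throughout, and constants may depend on them. We write $Q^j:=Q_{c_j}$ and
$$
\beta_j:=\tfrac14\min\{c_{j-1}-c_j,\ c_j-c_{j+1}\},
$$
with the conventions $c_0=\infty$ and $c_{J^*+1}=0$. Given real numbers $Y_j$, called \emph{offsets}, we say that positions $y_j\in\R^3$ are \emph{admissible at time} $t\geq0$ if
\begin{equation}\label{adm}
|y_j-c_jte_1-Y_je_2|\leq\beta_jt.
\end{equation}
Whatever the offsets, the first coordinates of admissible positions separate linearly in $t$.

\subsection{Linear estimates}
The propagator $S(t)$ has symbol $e^{it\xi_1|\xi|^2}$. The Hessian of $\xi_1|\xi|^2$ has determinant $8\xi_1(3\xi_1^2-|\xi'|^2)$. Let $\mathcal D$ be the space of real functions $\phi$ for which $\hat\phi$ is smooth and compactly supported in the set where this determinant is non-zero. This space is dense in $L^2$ and in $H^1$, and stationary phase gives
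\begin{equation}\label{disp}
\|S(t)\phi\|_{L^\infty}\lesssim_\phi|t|^{-3/2}\qtq{for}\phi\in\mathcal D.
\end{equation}

\begin{lemma}\label{L:lin}
Let $f\in H^1$. Then $\|S(t)f\|_{L^3}\to0$ as $|t|\to\infty$. Consequently, $\tau_{x_n}S(t_n)f\wto0$ whenever $|t_n|\to\infty$, for arbitrary $x_n\in\R^3$. Moreover,
\begin{equation}\label{left}
\lim_{t\to+\infty}\int_{x_1>0}|S(t)f|^2+|\nabla S(t)f|^2\,dx=0.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $f\in\mathcal D$, and then the first claim follows from \eqref{disp} and interpolation. For \eqref{left}, take the Fourier transform in $x'$. When $x_1>0$, the $\xi_1$-derivative of the phase $x_1\xi_1+t\xi_1|\xi|^2$ is $\gtrsim_f x_1+t$ on the support of $\hat f$. One integration by parts and Plancherel's theorem bound the integral in \eqref{left} by $C_f\int_0^\infty(x_1+t)^{-2}\,dx_1$.
\end{proof}

\subsection{Solutions and ground states}
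Herr and Kinoshita \cite{HK} proved by a contraction argument that \eqref{zk} is locally well-posed in $H^s(\R^3)$ for all $s>-\frac12$. Global well-posedness for $s>1$ is due to Molinet and Pilod \cite{MP}. Combined with the conservation laws, these results give the following.

\begin{proposition}[Well-posedness, \cite{HK,MP}]\label{P:gwp}
Every $u_0\in H^1$ launches a global solution $u\in C(\R;H^1)$ that conserves $M$ and $E$. On compact time intervals, the data-to-solution map is continuous in $H^1$ and is Lipschitz in the $L^2$ metric on $L^2$-bounded sets. If $u_0\in H^\infty$, then $u\in C(\R;H^\infty)$.
\end{proposition}

The word \emph{solution} will refer to these global solutions. The Gagliardo--Nirenberg inequality $\|f\|_{L^3}^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}$ shows that upper bounds on $M(f)$ and $E(f)$ yield a bound on $\|f\|_{H^1}$. Thus a sequence of solutions that is bounded in $H^1$ at one time, which may depend on the solution, is bounded in $L^\infty(\R;H^1)$.

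The next lemma is Nakanishi's equicontinuity estimate in our setting. It holds whether or not solitons are present.

\begin{lemma}[Persistence of the radiation]\label{L:rad}
Let $u_n$ be solutions that are bounded in $L^\infty(\R;H^1)$, and let $t_n,T_n\to\infty$. If $S(-T_n)u_n(T_n)\wto u_+$, then $S(-t_n)u_n(t_n)\wto u_+$.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal D$ we have $\partial_1\phi\in\mathcal D$, so \eqref{disp} gives
$$
\bigl|\tfrac{d}{dt}\langle u_n(t),S(t)\phi\rangle\bigr|=\bigl|\langle u_n(t)^2,S(t)\partial_1\phi\rangle\bigr|\lesssim_\phi M(u_n)\,t^{-3/2}.
$$
Integrate between $t_n$ and $T_n$, and use the density of $\mathcal D$.
\end{proof}

The function $Q$ is smooth, and it decays exponentially along with its derivatives. The only other fact we need about it is its variational characterization.

\begin{lemma}[Ground states, \cite{CL,Kwong,Weinstein}]\label{L:var}
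Every non-zero $f\in H^1$ satisfies
$$
E(f)\geq-\frac{M(f)^3}{3M(Q)^2},
$$
with equality if and only if $f=\tau_aQ_c$ for some $a\in\R^3$ and $c>0$.
\end{lemma}

\section{Well-posedness in the weak topology}\label{S:weak}

We first prove the analogue of \cite[Theorem~4.1]{KMV}. As \eqref{zk} is subcritical, no profile decomposition is needed.

\begin{proposition}[Weak continuity]\label{P:weak}
Let $u_n$ and $u$ be solutions with $u_n(0)\wto u(0)$. Then $u_n(t_n)\wto u(t)$ whenever $t_n\to t\in\R$.
\end{proposition}

\begin{proof}
The $u_n$ are bounded in $L^\infty_tH^1_x$, and the $\partial_tu_n$ are bounded in $L^\infty_tH^{-2}_x$. Hence every subsequence has a further subsequence that converges weakly in $H^1$, locally uniformly in time, to a weakly continuous function $\tilde u\in L^\infty_tH^1_x$. By the Rellich--Kondrashov theorem, $\tilde u$ solves \eqref{zk} in the sense of distributions. We must show that $\tilde u=u$.

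Suppose first that $u(0)\in H^\infty$. The difference $w=\tilde u-u$ satisfies $w(0)=0$ and $\partial_tw+\partial_1(\Delta w+w^2+2uw)=0$. Both $w^2+2uw$ and $\partial_1w$ lie in $L^\infty_tL^2_x$ on compact time intervals. We may therefore mollify in $x$, compute the $L^2$ norm, and remove the mollifier to obtain
$$
\tfrac12\|w(t)\|_{L^2}^2=\int_0^t\langle w^2+2uw,\partial_1w\rangle\,ds=-\int_0^t\!\!\int w^2\,\partial_1u\,dx\,ds.
$$
Gronwall's inequality gives $w=0$.

In general, choose $v_0\in H^\infty$ with $\|v_0-u(0)\|_{H^1}\leq\eps\leq1$. Let $v$ and $v_n$ be the solutions with data $v_0$ and $u_n(0)-u(0)+v_0$, respectively. We have just shown that $v_n(t)\wto v(t)$. By Proposition~\ref{P:gwp}, both $v_n(t)-u_n(t)$ and $v(t)-u(t)$ have $L^2$ norm at most $C_t\eps$. Thus $\|\tilde u(t)-u(t)\|_{L^2}\leq2C_t\eps$, and $\eps$ was arbitrary.
\end{proof}

Next we attach to every solution a family of curves $y_j$. They follow the solitons when solitons are present, and they remain admissible in any case. Define
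\begin{gather*}
\Phi_j(f):=\langle f,\nabla Q^j\rangle,\qquad \mathcal A_j(f):=-\langle f,\nabla^2Q^j\rangle,\\
G_j(f):=\langle f,\partial_1\Delta\nabla Q^j\rangle+\langle f^2,\partial_1\nabla Q^j\rangle.
\end{gather*}
These functionals are continuous with respect to $\|\cdot\|_\loc$. For any solution $u$ and any $C^1$ curve $y$, the function $f(t)=\tau_{-y(t)}u(t)$ satisfies
\begin{equation}\label{dPhi}
\tfrac d{dt}\Phi_j(f)=G_j(f)+\mathcal A_j(f)\dot y.
\end{equation}
We have $\Phi_j(Q^j)=0$, and $\mathcal A_j(Q^j)=\frac13\|\nabla Q^j\|_{L^2}^2\,\mathrm{Id}$ is invertible. Applying \eqref{dPhi} to the soliton shows that $-\mathcal A_j(Q^j)^{-1}G_j(Q^j)=c_je_1$.

Using a cutoff, we may therefore choose a Lipschitz function $\Theta_j(\mathcal A,G)$ that takes values in the ball $\{|z-c_je_1|\leq\beta_j\}$ and agrees with $-\mathcal A^{-1}G$ near the point $(\mathcal A_j(Q^j),G_j(Q^j))$. Put $V_j(f):=\Theta_j(\mathcal A_j(f),G_j(f))$. Given offsets $Y_j$, we define the \emph{centers} of a solution $u$ by
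\begin{equation}\label{ode}
\dot y_j(t)=V_j\bigl(\tau_{-y_j(t)}u(t)\bigr),\qquad y_j(0)=Y_je_2.
\end{equation}

\begin{lemma}[Centers]\label{L:centers}
Equation \eqref{ode} has a unique solution $y_j\in C^1([0,\infty);\R^3)$, and $y_j(t)$ is admissible at each time $t\geq0$. Moreover:

\textup{(i)} If $u_n(0)\wto u(0)$ and the offsets are fixed, then the centers of $u_n$ converge to those of $u$ locally uniformly.

\textup{(ii)} There is $\delta_j>0$ such that $\Phi_j(\tau_{-y_j(t)}u(t))$ is constant on any time interval on which $\|\tau_{-y_j(t)}u(t)-Q^j\|_\loc\leq\delta_j$.

\textup{(iii)} If $\|\tau_{-y_j(t)}u(t)-Q^j\|_\loc\to0$ as $t\to\infty$, then $\dot y_j(t)\to c_je_1$.
\end{lemma}

\begin{proof}
The vector field $V_j(\tau_{-y}u(t))$ is continuous in $t$. It is Lipschitz in $y$, with a constant depending only on $j$ and $M(u)$. This gives existence and uniqueness, and \eqref{adm} follows from $|V_j-c_je_1|\leq\beta_j$. In the setting of (i), Proposition~\ref{P:weak} shows that the vector fields converge pointwise. Claim (i) then follows from dominated convergence and Gronwall's inequality. Claims (ii) and (iii) follow from \eqref{dPhi} and the choice of $\Theta_j$.
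\end{proof}

For a solution $u$ with centers $y_j$ and for finite $0\leq J\leq J^*$, we define the error
\begin{equation}\label{gJ}
g_J(t):=u(t)-S(t)u_+-\sum_{j=1}^J\tau_{y_j(t)}Q^j.
\end{equation}
It is continuous in $t$ with values in $H^1$. By Proposition~\ref{P:weak} and Lemma~\ref{L:centers}(i), it depends weakly continuously on $(t,u(0))$ when the offsets are fixed. The next lemma supplies our approximating solutions.

\begin{lemma}\label{L:brouwer}
For any finite $J\leq J^*$, any offsets, and any $T>0$, there is a solution with $g_J(T)=0$.
\end{lemma}

\begin{proof}
For $z\in(\R^3)^J$, let $u^z$ be the solution with $u^z(T)=S(T)u_++\sum_{j\leq J}\tau_{z_j}Q^j$, and let $y_j^z$ be its centers. The map $z\mapsto(y_j^z(T))_{j\leq J}$ is continuous. It takes values in the compact convex set of positions admissible at time $T$. By Brouwer's theorem it has a fixed point $z$, and $u^z$ is the desired solution.
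\end{proof}

\section{Stability backwards in time}\label{S:stab}

The goal of this section is the following result.

\begin{proposition}[Backward stability]\label{P:stab}
Let $0\leq J\leq J^*$ be finite and let $\eps>0$. There exist $\eta>0$ and $T>0$, independent of the offsets, such that every solution obeys
$$
T'\geq T\ \text{ and }\ \|g_J(T')\|_{H^1}\leq\eta\quad\Longrightarrow\quad\sup_{T\leq t\leq T'}\|g_J(t)\|_{H^1}\leq\eps.
$$
\end{proposition}

We fix $J$ and set
$$
\lambda:=\tfrac12\min\{1,c_1,\dots,c_J\},\qquad\psi(s):=\bigl(1+e^{-\sqrt\lambda\,s}\bigr)^{-1}.
$$
Then $\psi'=\sqrt\lambda\,\psi(1-\psi)$, $|\psi''|\leq\sqrt\lambda\,\psi'$, and $|\psi'''|\leq\lambda\psi'$. Define $\chi_1:=1$ and, for $2\leq j\leq J$,
$$
\chi_j(t,x):=1-\psi(x_1-\sigma_jt),\qquad\sigma_j:=\tfrac12(c_{j-1}+c_j).
$$
Thus $\chi_j$ selects the radiation together with the solitons of index $i\geq j$. Admissible positions lie at distance $\gtrsim t$ from each plane $x_1=\sigma_jt$.

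If $\rho$ denotes either $\chi_j$ or $\psi'(x_1-\sigma_jt)$, then $|\nabla\rho|\leq\rho$. The H\"older and Sobolev inequalities therefore give
\begin{equation}\label{wsob}
\int\rho\,|f|\,v^2\,dx\leq\|f\|_{L^3}\|\rho^{1/2}v\|_{L^3}^2\lesssim\|f\|_{L^3}\int\rho\,(v^2+|\nabla v|^2)\,dx.
\end{equation}

The first lemma is a version of the monotonicity formulas cited in the introduction. We include the proof because we need smallness to be required only in $L^3$.

\begin{lemma}[Almost monotonicity]\label{L:mono}
There exist $\delta,a>0$ with the following property. Let $u$ be a solution with $\|u\|_{L^\infty_tH^1_x}\leq B$, and let $0\leq t_1\leq t_2$. Suppose that for each $t\in[t_1,t_2]$ there are admissible positions $y_i(t)$ for which $R(t):=\sum_{i\leq J}\tau_{y_i(t)}Q^i$ satisfies $\|u(t)-R(t)\|_{L^3}\leq\delta$. Then, for each $j$ and for both densities $\mu=m$ and $\mu=e+\lambda m$,
$$
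\int\chi_j(t_1)\,\mu(u(t_1))\,dx\leq\int\chi_j(t_2)\,\mu(u(t_2))\,dx+C_Be^{-at_1}.
$$
\end{lemma}

\begin{proof}
For $j=1$ this is conservation of mass and energy, so let $j\geq2$. By Proposition~\ref{P:gwp}, we may assume $u(0)\in H^\infty$ at the cost of doubling $\delta$ and $B$. Write $\sigma=\sigma_j$, $\psi=\psi(x_1-\sigma t)$, and $u_1=\partial_1u$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\psi\,m(u)&=-\int\psi'\Bigl[\tfrac12|\nabla u|^2+u_1^2+\tfrac\sigma2u^2-\tfrac23u^3\Bigr]+\tfrac12\int\psi'''u^2,\\
\frac d{dt}\int\psi\,e(u)&=-\int\psi'\Bigl[\tfrac12(\Delta u+u^2)^2+|\nabla u_1|^2+\tfrac\sigma2|\nabla u|^2-\tfrac\sigma3u^3-2uu_1^2\Bigr]\\
&\quad+\tfrac12\int\psi'''u_1^2.
\end{align*}
As $\lambda\leq\sigma/2$, the terms containing $\psi'''$ absorb at most half of the terms $\frac\sigma2u^2$ and $\frac\sigma2|\nabla u|^2$, respectively. The exponential decay of $\psi'$ and $Q$ yields $\|\psi'R(t)\|_{L^\infty}\lesssim e^{-at}$ for some $a>0$. Hence \eqref{wsob} gives
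$$
\int\psi'|u|\,v^2\lesssim B^2e^{-at}+\delta\int\psi'(v^2+|\nabla v|^2)\qtq{for}v\in\{u,u_1\}.
$$
For $\delta$ small, the cubic terms are thus absorbed as well, up to $O(B^2e^{-at})$. (In the second identity, $\frac\sigma3u^3$ is absorbed by $\lambda$ times the first identity.) We obtain $\frac d{dt}\int\psi\,\mu(u)\leq C_Be^{-at}$ for both densities. To finish, integrate in time and recall that $\int\mu(u)$ is conserved.
\end{proof}

The second lemma plays the role of the energy decoupling in \cite[Section~6]{KMV}.

\begin{lemma}[Decoupling in half-spaces]\label{L:dec}
Let $t_n\to\infty$, and let $y_i^n$ be admissible at time $t_n$ for offsets that may depend on $n$. Suppose that
$$
f_n=S(t_n)u_++\sum_{i=1}^J\tau_{y_i^n}q_i+h_n,
$$
where $q_i\in H^1$, $S(-t_n)h_n\wto0$, and $\tau_{-y_i^n}h_n\wto0$ for each $i$. Then, with $\chi_j^n:=\chi_j(t_n)$,
\begin{align*}
\int\chi_j^n\,m(f_n)&=M(u_+)+\sum_{i=j}^JM(q_i)+\int\chi_j^n\,m(h_n)+o(1),\\
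\int\chi_j^n\,e(f_n)&=\tfrac12\|\nabla u_+\|_{L^2}^2+\sum_{i=j}^JE(q_i)+\int\chi_j^n\,e(h_n)+o(1).
\end{align*}
\end{lemma}

\begin{proof}
We first remove the weights. Since $\chi_j^n\to1$ uniformly on $\{x_1\leq0\}$, \eqref{left} allows us to replace $\chi_j^n$ by $1$ in every quadratic term that contains $S(t_n)u_+$. Next, $\tau_{-y_i^n}\chi_j^n$ converges locally uniformly to $1$ if $i\geq j$ and to $0$ if $i<j$. So we may replace $\chi_j^n$ by that limit in every term that contains $q_i$.

All quadratic cross terms now tend to zero. For those that contain $h_n$, this is the hypothesis. For those that pair $S(t_n)u_+$ with $q_i$, it follows from Lemma~\ref{L:lin}. For those that pair $q_i$ with $q_l$, it holds because $|y_i^n-y_l^n|\to\infty$.

In the cubic term, we may discard $S(t_n)u_+$ because it tends to zero in $L^3$. The other cubic cross terms vanish in the limit because the positions separate and $\tau_{-y_i^n}h_n\to0$ in $L^3$ on compact sets.
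\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:stab}]
We may assume that $\eps$ is small, depending on $J$ and the speeds. Suppose the claim fails. By continuity in time, there are solutions $u_n$, offsets depending on $n$, and times $T_n\geq t_n\to\infty$ for which the errors $g^n:=g_J$ defined by \eqref{gJ} satisfy
\begin{equation}\label{contra}
\|g^n(T_n)\|_{H^1}\to0\qtq{and}\sup_{t_n\leq t\leq T_n}\|g^n(t)\|_{H^1}=\|g^n(t_n)\|_{H^1}=\eps.
\end{equation}
In particular, the $u_n$ are bounded in $L^\infty_tH^1_x$. Let $y_i^n(t)$ denote the centers of $u_n$.

Passing to a subsequence, we may assume that $\tau_{-y_i^n(t_n)}g^n(t_n)\wto p_i$ for each $i\leq J$. Set
$$
q_i:=Q^i+p_i\qtq{and}h_n:=g^n(t_n)-\sum_{i=1}^J\tau_{y_i^n(t_n)}p_i.
$$
Then $\|p_i\|_{H^1}\leq\eps$, $\|h_n\|_{H^1}\leq(J+1)\eps$, $\tau_{-y_i^n(t_n)}h_n\wto0$, and
$$
u_n(t_n)=S(t_n)u_++\sum_{i=1}^J\tau_{y_i^n(t_n)}q_i+h_n.
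$$
We will show that every $p_i$ vanishes and that $h_n\to0$ in $H^1$. This contradicts \eqref{contra}.

By \eqref{contra} and Lemma~\ref{L:lin}, we have $S(-T_n)u_n(T_n)\wto u_+$. Lemma~\ref{L:rad} then gives $S(-t_n)u_n(t_n)\wto u_+$, and using Lemma~\ref{L:lin} again we find that $S(-t_n)h_n\wto0$. Thus Lemma~\ref{L:dec} applies to $u_n(t_n)$. It also applies to $u_n(T_n)$, with profiles $Q^i$ and with a remainder that tends to zero in norm.

For $\eps$ small and $n$ large, \eqref{contra} and the $L^3$ decay of $S(t)u_+$ allow us to use Lemma~\ref{L:mono} on $[t_n,T_n]$. When we insert the two decouplings, the contributions of the radiation cancel exactly. Writing $F:=E+\lambda M$, we are left with
\begin{gather}
\sum_{i=j}^JM(q_i)\leq\sum_{i=j}^JM(Q^i),\label{Mineq}\\
\sum_{i=j}^JF(q_i)+\limsup_{n\to\infty}\int\chi_j(t_n)\,(e+\lambda m)(h_n)\leq\sum_{i=j}^JF(Q^i).\label{Fineq}
\end{gather}
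Furthermore, by \eqref{wsob} and the smallness of $h_n$,
\begin{equation}\label{coer}
\int\chi_j(t_n)\,(e+\lambda m)(h_n)\geq\tfrac\lambda4\int\chi_j(t_n)\bigl(h_n^2+|\nabla h_n|^2\bigr).
\end{equation}

Next we use the centers. For $\eps$ small and $n$ large, the hypothesis of Lemma~\ref{L:centers}(ii) holds on $[t_n,T_n]$. Indeed, the radiation is small in $L^3$ and the other solitons are far away. Since $\tau_{-y_j^n(t_n)}u_n(t_n)\wto q_j$ and $\tau_{-y_j^n(T_n)}u_n(T_n)\wto Q^j$, we conclude that
\begin{equation}\label{orth}
\Phi_j(q_j)=\Phi_j(Q^j)=0.
\end{equation}

We now prove that $q_j=Q^j$ by downward induction on $j$, starting from the slowest soliton $j=J$. Suppose $q_i=Q^i$ for all $i>j$. Then \eqref{Mineq}, \eqref{Fineq}, and \eqref{coer} give $M(q_j)\leq M(Q^j)$ and $F(q_j)\leq F(Q^j)$. With
$$
k(s):=\lambda s-\frac{s^3}{3M(Q)^2},
$$
Lemma~\ref{L:var} yields
$$
k(M(q_j))\leq F(q_j)\leq F(Q^j)=k(M(Q^j)).
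$$
By \eqref{MQ}, we have $k'(M(Q^j))=\lambda-c_j<0$. As $\eps$ is small, $k$ is therefore strictly decreasing on $[M(q_j),M(Q^j)]$. It follows that $M(q_j)=M(Q^j)$ and that equality holds in Lemma~\ref{L:var}. Thus $q_j=\tau_aQ^j$ for some $a\in\R^3$, and $a$ is small because $\|q_j-Q^j\|_{H^1}\leq\eps$. The map $a\mapsto\Phi_j(\tau_aQ^j)$ has the invertible derivative $-\mathcal A_j(Q^j)$ at the origin. Hence \eqref{orth} forces $a=0$, which completes the induction.

Finally, \eqref{Fineq} and \eqref{coer} with $j=1$ show that $h_n\to0$ in $H^1$.
\end{proof}

Weak continuity converts Proposition~\ref{P:stab} into a statement that is insensitive to what happens far away. Fix an orthonormal basis of $H^1$, and let $\Pi_N$ be the orthogonal projection onto the span of its first $N$ elements.

\begin{corollary}\label{C:weakstab}
Let $J,\eps,\eta,T$ be as in Proposition~\ref{P:stab}. Fix offsets $Y_1,\dots,Y_J$, a time $T'\geq T$, a number $B$, and an integer $N$. There exists $N'$ such that every solution with $\|u\|_{L^\infty_tH^1_x}\leq B$ obeys
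$$
\|\Pi_{N'}g_J(T')\|_{H^1}\leq\eta\quad\Longrightarrow\quad\sup_{T\leq t\leq T'}\|\Pi_Ng_J(t)\|_{H^1}\leq2\eps.
$$
\end{corollary}

\begin{proof}
If not, there are solutions $u_n$ bounded by $B$ and times $t_n\in[T,T']$ with $\|\Pi_ng_J^n(T')\|_{H^1}\leq\eta$ and $\|\Pi_Ng_J^n(t_n)\|_{H^1}>2\eps$. Along a subsequence, $t_n\to t$ and $u_n(0)\wto u(0)$ for some solution $u$. Then $g_J^n(T')\wto g_J(T')$ and $g_J^n(t_n)\wto g_J(t)$. Hence $\|g_J(T')\|_{H^1}\leq\eta$ and $\|g_J(t)\|_{H^1}\geq2\eps$, contrary to Proposition~\ref{P:stab}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We will take the $y_j$ to be the centers of $u$. Once \eqref{E:main} and the uniform convergence of the series are known, Lemma~\ref{L:lin} and \eqref{adm} give $\|\tau_{-y_j(t)}u(t)-Q^j\|_\loc\to0$. The claim about $\dot y_j$ then follows from Lemma~\ref{L:centers}(iii).

\subsection{Finitely many solitons}\label{S:finite}
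Let $J=J^*<\infty$, and take all offsets to be zero. By Lemma~\ref{L:brouwer}, there are solutions $u_n$ with $g^n_J(n)=0$. They are bounded in $L^\infty_tH^1_x$, so along a subsequence $u_n(0)\wto u(0)$ for some solution $u$. Given $\eps>0$, Proposition~\ref{P:stab} provides $T$ such that $\|g_J^n(t)\|_{H^1}\leq\eps$ for $T\leq t\leq n$. As $g_J^n(t)\wto g_J(t)$, we obtain $\|g_J(t)\|_{H^1}\leq\eps$ for all $t\geq T$. This is \eqref{E:main}.

\subsection{Infinitely many solitons}
Now let $J^*=\infty$. By a \emph{$J$-profile at time $t$} we mean a function
$$
A=S(t)u_++\sum_{j=1}^J\tau_{y_j}Q^j
$$
whose positions are admissible at time $t$. Set
$$
M_J:=M(u_+)+\sum_{j=1}^JM(Q^j)\qtq{and}E_J:=\tfrac12\|\nabla u_+\|_{L^2}^2+\sum_{j=1}^JE(Q^j).
$$
By \eqref{MQ}, the $M_J$ increase to a finite limit $M_\infty$, while the $E_J$ decrease. Let $B$ be a bound for the $H^1$ norm of all $f$ with $M(f)\leq M_\infty+1$ and $E(f)\leq E_0+1$.

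\medskip
\emph{Step 1: Choice of the times.} Put $\eps_1=1$. Given $\eps_J$, let $\eta_J$ and $T_J$ be provided by Proposition~\ref{P:stab}, and put $\eps_{J+1}:=\min\{\frac12\eps_J,\frac14\eta_J\}$. We enlarge the $T_J$ so that $T_{J+1}\geq T_J+1$ and so that, for all offsets, every $J$-profile $A$ at a time $t\geq T_J$ satisfies
\begin{gather}
|M(A)-M_J|+|E(A)-E_J|\leq1/J,\label{profME}\\
|\langle\tau_{y_i}Q^i,\tau_{y_J}Q^J\rangle_{H^1}|\leq2^{-J}\qtq{for all}i<J.\label{almorth}
\end{gather}
The first bound can be arranged by Lemma~\ref{L:dec} with $j=1$ and $h_n=0$. The second can be arranged because admissible positions separate.

\medskip
\emph{Step 2: Choice of the offsets.} Put $Y_1=0$ and $N_0'=1$. Suppose that $Y_1,\dots,Y_J$ and $N'_{J-1}$ have been chosen. The $J$-profiles at times $t\in[T_J,T_{J+1}]$ form a compact subset of $H^1$. Choose $N_J\geq N'_{J-1}$ so that every such profile $A$ obeys
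\begin{equation}\label{NJ}
\|(1-\Pi_{N_J})A\|_{H^1}+\|(1-\Pi_{N_J})(1-\Delta)^{-1}A\|_{H^1}\leq\eps_J.
\end{equation}
Let $N_J'$ be given by Corollary~\ref{C:weakstab}, applied with $\eps_J$, $\eta_J$, $T=T_J$, $T'=T_{J+1}$, $B$, and $N=N_J$. Now choose $Y_{J+1}$ so large that
\begin{equation}\label{far}
\|\Pi_{N_J'}\tau_{y_{J+1}}Q^{J+1}\|_{H^1}\leq\tfrac12\eta_J
\end{equation}
whenever $y_{J+1}$ is admissible at time $T_{J+1}$. We also take $Y_{J+1}$ so large that \eqref{almorth}, with $J+1$ in place of $J$, holds for positions admissible at times $0\leq t\leq T_{J+1}$. Both requirements can be met because $\tau_yQ^{J+1}\wto0$ as $|y|\to\infty$.

With these choices, \eqref{almorth} holds for all $J$ and all $t\geq0$. Therefore
\begin{equation}\label{tail}
\Bigl\|\sum_{j=J+1}^L\tau_{y_j}Q^j\Bigr\|_{H^1}^2\leq\sum_{j>J}\bigl(\|Q^j\|_{H^1}^2+2j\,2^{-j}\bigr)
\end{equation}
for all $L>J$ and all admissible positions. The right-hand side tends to zero as $J\to\infty$, since $\|Q^j\|_{H^1}^2\lesssim c_j^{1/2}$. This proves the uniform convergence of the series in \eqref{E:main}.

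\medskip
\emph{Step 3: Weak estimates.} For each $K\geq1$, Lemma~\ref{L:brouwer} gives a solution $u^K$ with $g_K^K(T_{K+1})=0$. Here $g^K_J$ denotes the error \eqref{gJ} associated with $u^K$. By \eqref{profME},
\begin{equation}\label{uKME}
|M(u^K)-M_K|+|E(u^K)-E_K|\leq1/K,
\end{equation}
and so $\|u^K\|_{L^\infty_tH^1_x}\leq B$. We claim that
\begin{equation}\label{weakbound}
\|\Pi_{N_J}g_J^K(t)\|_{H^1}\leq2\eps_J\qtq{for}T_J\leq t\leq T_{J+1}\qtq{and}1\leq J\leq K.
\end{equation}
For $J=K$, this follows from Corollary~\ref{C:weakstab}. Suppose it holds with $J+1$ in place of $J$. The functions $g_J^K$ and $g^K_{J+1}$ differ by a translate of $Q^{J+1}$ with admissible position. As $N_J'\leq N_{J+1}$, \eqref{far} gives
$$
\|\Pi_{N_J'}g_J^K(T_{J+1})\|_{H^1}\leq2\eps_{J+1}+\tfrac12\eta_J\leq\eta_J.
$$
Corollary~\ref{C:weakstab} now yields \eqref{weakbound} for $J$.

\medskip
\emph{Step 4: Strong convergence.} Let $K\geq J$ and $t\in[T_J,T_{J+1}]$. Write $u^K(t)=A+g$, where $g=g_J^K(t)$ and $A$ is a $J$-profile. We have $\|A\|_{H^1}\leq B$ and $\|g\|_{H^1}\leq2B$. Since $\langle g,A\rangle=\langle g,(1-\Delta)^{-1}A\rangle_{H^1}$, \eqref{NJ} and \eqref{weakbound} imply
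$$
|\langle g,A\rangle|+|\langle\nabla g,\nabla A\rangle|\lesssim_B\eps_J.
$$
Combining this with \eqref{profME} and \eqref{uKME}, we find
$$
M(g)=M(u^K)-M(A)-\langle g,A\rangle\leq M_\infty-M_J+\tfrac2J+C_B\eps_J=:\rho_J,
$$
and $\rho_J\to0$. By interpolation, $\|g\|_{L^3}\lesssim_B\rho_J^{1/4}$. Using also $E_K\leq E_J$, we obtain
\begin{align*}
\tfrac12\|\nabla g\|_{L^2}^2&\leq E(u^K)-E(A)-\langle\nabla g,\nabla A\rangle+C_B\|g\|_{L^3}\\
&\leq\tfrac2J+C_B\bigl(\eps_J+\rho_J^{1/4}\bigr).
\end{align*}
Thus there are numbers $\alpha_J\to0$ such that $\|g_J^K(t)\|_{H^1}\leq\alpha_J$ for all $K\geq J$ and $t\in[T_J,T_{J+1}]$.

Along a subsequence, $u^K(0)\wto u(0)$ for some solution $u$. Then $g_J^K(t)\wto g_J(t)$, and so $\|g_J(t)\|_{H^1}\leq\alpha_J$ on $[T_J,T_{J+1}]$. Together with \eqref{tail}, this proves \eqref{E:main} and finishes the proof of Theorem~\ref{T:main}. \qed

\section{Proof of Theorem~\ref{T:nls}}\label{S:nls}

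By Galilean invariance, we may assume $v=0$. Functions are now complex-valued on $\R^d$, and
$$
M(f)=\tfrac12\|f\|_{L^2}^2,\qquad E(f)=\tfrac12\|\nabla f\|_{L^2}^2-\tfrac1{p+2}\|f\|_{L^{p+2}}^{p+2}.
$$
We follow the proof above with $J=1$ and $S(t)=e^{it\Delta}$, and begin by listing the replacements for its ingredients.

Equation \eqref{nls} is globally well-posed in $H^1$, it conserves $M$ and $E$, and its weak solutions in $L^\infty_tH^1_x$ are unique; see \cite{Cazenave}. Proposition~\ref{P:weak} therefore follows from the first paragraph of its proof. The $L^3$ decay in Lemma~\ref{L:lin} is replaced by $L^{p+2}$ decay. Lemma~\ref{L:rad} holds as in \cite{Nak}, because for Schwartz $\phi$ the dispersive estimate gives the integrable bound
$$
\bigl|\langle|u|^pu,e^{it\Delta}\phi\rangle\bigr|\lesssim_\phi\|u\|_{H^1}^{p+1}\,t^{-\frac d2\min\{p,1\}}.
$$
Lemma~\ref{L:var} is replaced by the following result from \cite{CL,Kwong,Weinstein}. The minimum of $E$ at mass $s$ is a smooth function of $s>0$. At $s=M(W)$ it has derivative $-\omega$ and is attained exactly by the functions $e^{i\theta}\tau_aW$.

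To define the center, put $\varrho:=W^2$ and
$$
\Phi(f):=\int|f|^2\nabla\varrho,\quad\mathcal A(f):=-\int|f|^2\nabla^2\varrho,\quad G(f):=2\int\nabla^2\varrho\,\operatorname{Im}(\bar f\nabla f).
$$
Local conservation of mass gives \eqref{dPhi}. These functionals are invariant under phase rotation, and they are uniformly continuous with respect to $\|\cdot\|_\loc$ on bounded subsets of $H^1$. Moreover, $\Phi(W)=G(W)=0$, and $\mathcal A(W)=\frac1d\|\nabla\varrho\|_{L^2}^2\,\mathrm{Id}$. We define $y(t)$ by \eqref{ode} with $y(0)=0$, cutting off the velocity to the unit ball. Lemmas~\ref{L:centers} and~\ref{L:brouwer} then hold as before, with convergence to $W$ understood modulo phase. The size of the error is now measured by
$$
D(t):=\min_\theta\bigl\|u(t)-e^{it\Delta}u_+-e^{i\theta}\tau_{y(t)}W\bigr\|_{H^1}.
$$

It remains to prove Proposition~\ref{P:stab} with $D$ in place of $\|g_J\|_{H^1}$. Arguing by contradiction, we obtain \eqref{contra} for $D$. After passing to a subsequence, we have
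$$
u_n(t_n)=e^{it_n\Delta}u_++\tau_{y^n(t_n)}q+h_n.
$$
Here $q$ lies within $\eps$ of some $e^{i\theta}W$, $\|h_n\|_{H^1}\leq3\eps$, $\tau_{-y^n(t_n)}h_n\wto0$, and $e^{-it_n\Delta}h_n\wto0$. The decoupling of Lemma~\ref{L:dec} holds with $\chi_1=1$, by the Brezis--Lieb lemma. Conservation of mass and energy then gives, for $F:=E+\frac\omega2M$,
$$
M(q)\leq M(W)\qtq{and}F(q)+\limsup_{n\to\infty}F(h_n)\leq F(W).
$$
As $\eps$ is small, $F(h_n)\gtrsim\|h_n\|_{H^1}^2$. The minimum of $F$ at mass $s$ is strictly decreasing in $s$ near $M(W)$. Hence $h_n\to0$ in $H^1$ and $q=e^{i\theta'}\tau_aW$ with $a$ small. As in \eqref{orth}, we have $\Phi(q)=0$, so $a=0$. Thus $D(t_n)\to0$, which is a contradiction.

The limiting argument of Section~\ref{S:finite} now produces a solution with $D(t)\to0$, and $\dot y(t)\to0$ by Lemma~\ref{L:centers}(iii). \qed

\end{document}
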